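\documentclass[twoside]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,mathptmx,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}
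\newcommand{\et}{\textup{\'et}}

\begin{document}

\title{Curves of finite monodromy for $F$-divided bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for any $F$-divided bundle on a proper surface, the union of the curves on which it has finite monodromy is Zariski closed. In every dimension we prove the same for $F$-divided bundles with a Weil structure, and for lisse $\FF_q((t))$-sheaves on proper varieties over finite fields. For complex local systems such statements come from the existence of Shafarevich morphisms. As an application we obtain a Green--Griffiths--Lang type theorem in positive characteristic: if such a lisse sheaf has infinite monodromy on all curves through a single point, then all rational curves and all non-constant images of abelian varieties lie in a proper closed subset.
\end{abstract}

\maketitle

\section*{Introduction}

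Let $X$ be a normal complex projective variety and let $\rho$ be a semisimple representation of its fundamental group. The curves in $X$ on whose normalization $\rho$ has finite image are exactly the curves contracted by a certain morphism, called the Shafarevich morphism of $\rho$ (see \cite{Ey}, \cite{Br} and \cite{DY1}). In particular, their union is Zariski closed. Since this union contains all rational curves, the fundamental group constrains their distribution, and this is part of the known cases of the Green--Griffiths--Lang conjecture (see \cite{CDY}). The proofs use harmonic maps, also when the coefficients of $\rho$ have positive characteristic \cite{DY2}. The more general constructions of J.~Koll\'ar \cite{Ko} and F.~Campana \cite{Ca} describe these curves only outside a countable union of subvarieties. Over a countable field such a union may contain all closed points.

In this paper we prove closedness theorems of this kind for varieties over an algebraically closed field $k$ of characteristic $p>0$. The role of local systems is played by $F$-divided bundles. For such a bundle $\EE$ on a proper variety $X$ we set
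$$Z(\EE)=\bigcup C(k)\subset X(k),$$
where $C$ runs over all closed integral curves in $X$ such that the pullback of $\EE$ to the normalization of $C$ has finite monodromy group. No bound is imposed on the degree of $C$ or on the order of the group.

If $X=X_0\otimes_{\FF_q}k$ then the $q$-power Frobenius of $X_0$ induces a $k$-morphism $\varphi\colon X\to X$. A \emph{Weil structure} on $\EE$ is an isomorphism $\varphi^*\EE\simeq\EE$. Our main result is as follows (see Theorems \ref{surface} and \ref{weil-closed}).

\begin{Theorem}\label{main1}
Let $\EE$ be an $F$-divided bundle on a proper $k$-variety $X$. Then $Z(\EE)$ is Zariski closed in each of the following cases:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $X$ is a surface;
\item $X$ has any dimension, it is defined over a finite field, and $\EE$ has a Weil structure.
\end{enumerate}
\end{Theorem}

Bundles with a Weil structure can have infinite monodromy when $k$ is not algebraic over $\FF_p$, as the example of Y.~Laszlo \cite{Las} shows. They are closely related to representations of the \'etale fundamental group over local fields of characteristic $p$, which arise for instance on moduli spaces of $\mathcal D$-elliptic sheaves \cite{LRS}. For such a representation $\rho$ we define $Z(\rho)$ as above, using the geometric fundamental groups of normalized curves.

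\begin{Theorem}\label{main2}
Let $X_0$ be a proper geometrically integral $\FF_q$-scheme and let $X=X_0\otimes\bar\FF_q$. Let $\rho$ be a continuous finite dimensional representation of $\pi_1^{\et}(X_0)$ over a local field of characteristic $p$. Then $Z(\rho)\subset X(\bar\FF_q)$ is Zariski closed.
\end{Theorem}

In positive characteristic there are unirational surfaces of general type, so the Green--Griffiths--Lang conjecture cannot be carried over literally. The above theorems give its conclusion under a hypothesis on the monodromy. Moreover, the hypothesis needs to be checked at only one point.

\begin{Corollary}\label{main3}
\begin{enumerate}[label={\rm(\arabic*)}]
\item Suppose that a proper surface $X$ carries an $F$-divided bundle with infinite monodromy on the normalization of every curve through some point of $X(k)$. Then $X$ contains only finitely many rational curves.
\item In the situation of Theorem \ref{main2}, suppose that $\rho$ has infinite geometric monodromy on the normalization of every curve through some point of $X(\bar\FF_q)$. Then a single proper closed subset of $X$ contains the images of all non-constant morphisms from $\PP^1$ and from abelian varieties to $X$.
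\end{enumerate}
\end{Corollary}

Earlier work on $F$-divided bundles on proper varieties concerns mainly the way in which they are controlled by the \'etale fundamental group. H.~Esnault and V.~Mehta \cite{EM} proved Gieseker's conjecture \cite{Gi} for smooth projective varieties, and A.~Langer and L.~Zhang \cite{LZ} proved it for normal proper ones. Esnault asked in \cite[\S3]{Es} whether $F$-divided bundles descend along every morphism that induces an isomorphism of \'etale fundamental groups. This is known for surjective morphisms onto smooth projective varieties (see \cite{BKP}, \cite{SZ} and \cite{La2}). We observe in Proposition \ref{GM} that for bundles with a Weil structure surjectivity is not needed.

Our results have two limitations. We do not prove Theorem \ref{main1} for bundles without a Weil structure when $\dim X\ge3$, and we do not settle Esnault's question for such bundles. Note also that we assert closedness of $Z(\EE)$ and not that the curves in it can be contracted.

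\medskip

The proofs use $\tau$-bundles, i.e., families of vector bundles that are preserved by Frobenius up to modifications along divisors of the parameter space. These go back to V.~Drinfeld and G.~Anderson (see \cite{BP}), but we need parameter spaces of any dimension. All fibres of a $\tau$-bundle along a curve of finite monodromy are isogenous. The main point is that the poles of these isogenies are bounded independently of the curve (see Proposition \ref{bounded}). The local ingredient is a version of the finiteness theorem of M.~Rapoport and T.~Zink \cite{RZ}, which we prove by the method of \cite{Zi}. The geometric picture is modelled on F.~Oort's isogeny leaves \cite{Oo}.

A general $F$-divided bundle does not come from a $\tau$-bundle. However, we show that on a surface it does so on a dense open subset, provided that it is trivial on the components of a divisor of positive self-intersection (see Proposition \ref{algebraization}). So an infinite supply of curves of finite monodromy either gives a fibration or creates the structure that is needed to bound these curves. In both cases, the passage from an open subset to the whole surface rests on the main theorem of \cite{LZ}.

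\medskip

The paper is organized as follows. Section 1 collects the facts on $F$-divided bundles that we use. In Section 2 we introduce $\tau$-bundles and give a criterion for closedness. Section 3 contains the bound on isogenies. In Section 4 we compare $\tau$-bundles with $F$-divided bundles and lisse sheaves, and we prove the results that hold in all dimensions. The last section deals with surfaces.

\subsection*{Notation}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $q=p^a$ and $\FF_q\subset k$. A variety is an integral separated $k$-scheme of finite type. Curves and surfaces are varieties of dimension $1$ and $2$. The absolute Frobenius is denoted by $F$. For field extensions $K$ and $\kappa$ of $k$ we write $K\kappa=\Frac(K\otimes_k\kappa)$.

\section{Preliminaries on $F$-divided bundles}

An $F$-divided bundle $\EE$ on a scheme $X$ consists of vector bundles $E_n$, $n\ge0$, and isomorphisms $F^*E_{n+1}\simeq E_n$. It is determined by the terms $E_{an}$ for large $n$ together with the isomorphisms $F^{a*}E_{a(n+1)}\simeq E_{an}$. On a variety these objects form a Tannakian category over $k$, and the monodromy group of $\EE$ is the Tannaka group of the subcategory generated by $\EE$.

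We use the following results. Part (a) is \cite[Theorem 5.3]{LZ} and part (b) is \cite[Lemmas 2.3 and 2.5]{LZ}. Part (c) follows from \cite[Corollary 6.2 and Proposition 6.3]{LZ} and the boundedness of semistable sheaves \cite[\S4]{La1}.

\begin{Theorem}\label{known}
\begin{enumerate}[label={\rm(\alph*)}]
\item On a normal variety, restriction of $F$-divided bundles to a dense open subset or to the generic point is fully faithful and preserves monodromy groups.
\item Pullback by a finite universal homeomorphism of $k$-schemes of finite type, for example by a thickening, is an equivalence on $F$-divided bundles.
\item Let $\EE$ have rank $r$ on a polarized normal projective variety. Then every $E_n$ has the Hilbert polynomial of $\cO^{\oplus r}$, and $E_n$ is slope semistable for large $n$. In particular, the family $\{E_n\}$ is bounded.
\end{enumerate}
\end{Theorem}

\begin{Lemma}\label{finite}
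For an $F$-divided bundle $\EE$ on a smooth projective curve $C$ the following are equivalent:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\EE$ has finite monodromy group;
\item $\EE$ becomes trivial on a finite \'etale Galois covering of $C$;
\item $\EE$ becomes trivial on some smooth projective curve mapping onto $C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Finite quotients of the $F$-divided fundamental group are quotients of the \'etale one (see \cite{dS}), so (1) implies (2). Clearly, (2) implies (3). Assume (3). By Theorem \ref{known}(b) we can take the covering to be separable, so that it is \'etale over a dense open subset $U$. Then $\EE|_U$ embeds into a sum of copies of the direct image of the unit object, so it has finite monodromy. Now (1) follows from Theorem \ref{known}(a).
\end{proof}

We say that a closed curve in a proper $k$-scheme is \emph{finite for $\EE$} if the pullback of $\EE$ to its normalization satisfies these conditions.

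\section{Generalities on $\tau$-bundles}

In this section and the next one we fix a finitely generated $\FF_q$-algebra $A$ such that $k\otimes_{\FF_q}A$ is a domain. Let $N=\Spec(k\otimes_{\FF_q}A)$, let $L$ be the function field of $N$, and let $\sigma$ be the automorphism of $L$ given by $x\otimes b\mapsto x^q\otimes b$. For a $k$-scheme $T$ we write $T_L=T\otimes_kL$. Let $\tau$ be the endomorphism of $T_L$ given on functions by $f\otimes\ell\mapsto f^q\otimes\sigma(\ell)$.

\begin{Definition}
A \emph{$\tau$-bundle} on $T$ is a vector bundle $G$ on $T_L$ together with an isomorphism $\tau^*G\to G$. We denote by $\Phi$ the induced $\tau$-semilinear operator on sections. A $\tau$-bundle is \emph{constant} if it is isomorphic to the pullback of a $\tau$-bundle on $\Spec k$, i.e., of a finite dimensional $L$-vector space with a bijective $\sigma$-semilinear map.

If $T$ is proper then a closed curve $C\subset T$ is \emph{finite for $G$} if $G$ becomes constant on some smooth projective curve mapping onto $C$. The union of the sets $C(k)$ over all such curves is denoted by $Z(G)$.
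\end{Definition}

\subsection{Descent and extension}

\begin{Lemma}\label{descent}
Let $K_1$ be the function field of a curve and let $K$ be either $K_1$ or its perfect closure. Let $\kappa/k$ be a field extension with an automorphism $\sigma$ extending the $q$-th power map of $k$. Let $W$ be a finite dimensional $\kappa$-vector space with a bijective $\sigma$-semilinear map $\Phi$. Extend $\Phi$ to $W\otimes_\kappa K\kappa$ using the $q$-th power map of $K$. Then every $\Phi$-stable $K\kappa$-subspace $W'\subset W\otimes_\kappa K\kappa$ is defined over $\kappa$.
\end{Lemma}

\begin{proof}
The map $\Phi$ takes a basis of $W'$ to a basis of $W'$. So if $W'$ is defined over $K_1^{q^m}\kappa$, which holds for some $m\in\ZZ$, then it is defined over $K_1^{q^{m+1}}\kappa$. Hence the coordinates of its reduced echelon basis lie in $\bigcap_mK_1^{q^m}\kappa$. Since $[K_1\kappa:K_1^{q^m}\kappa]=q^m$ is unbounded, this intersection contains no element transcendental over $\kappa$. As $\kappa$ is algebraically closed in $K_1\kappa$, the intersection equals $\kappa$.
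\end{proof}

The next lemma is the counterpart of Theorem \ref{known}(a). Its proof follows that of \cite[Proposition 3.4]{LZ}.

\begin{Lemma}\label{extension}
Let $G$ and $G'$ be $\tau$-bundles on a normal variety $T$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item Every isomorphism of their restrictions to a dense open subset of $T$ extends to $T$.
\item If $T$ is a curve then every $\Phi$-equivariant isomorphism of their fibres at the generic point of $T_L$ extends to an isomorphism $G\simeq G'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $h$ be the given isomorphism or its inverse. The scheme $T_L$ is normal, so it suffices to show that $h$ has no poles. The structure isomorphisms identify $\tau^*h$ with $h$.

In (1) a pole can occur only along $\Gamma_L$ for a prime divisor $\Gamma\subset T$. If $h$ has order $n$ along $\Gamma_L$ then $\tau^*h$ has order $qn$, so $n=0$. In (2) the polar divisor $P$ of $h$ on the curve $T_L$ satisfies $\tau^*P=P$. Since $\deg\tau^*P=q\deg P$, we get $P=0$.
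\end{proof}

\subsection{A criterion for closedness}

\begin{Lemma}\label{criterion}
Let $X$ be a proper $k$-scheme and let $\cF$ be an $F$-divided bundle or a $\tau$-bundle on $X$. Let $J$ be a $k$-scheme of finite type with morphisms $p_1,p_2\colon J\to X$ such that $p_1^*\cF\simeq p_2^*\cF$. Let $I\subset X\times X$ be the closure of the image of $(p_1,p_2)$. Then there is a closed subset $Z'\subset X$ with $Z'(k)\subset Z(\cF)$ that contains every curve $C$ such that $C\times\{x\}\subset I$ for some $x\in X(k)$.
\end{Lemma}

\begin{proof}
For each irreducible component of $J_{\rm red}$ choose a normal projective birational model $\bar J_i$ on which $p_1$ and $p_2$ are morphisms. By Theorem \ref{known}(a) or Lemma \ref{extension}(1) we have $p_1^*\cF\simeq p_2^*\cF$ on $\bar J_i$. The set $I$ is the union of the images of the $\bar J_i$. So a closed curve $C\times\{x\}\subset I$ is the image of a smooth projective curve $T$ mapping to some $\bar J_i$. Since $p_2$ is constant on $T$, the pullback of $p_1^*\cF$ to $T$ comes from $\Spec k$. Thus $C$ is finite for $\cF$.

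Let $I^+\subset I$ be the locus where the fibre of the second projection has positive local dimension. It is closed by Chevalley's semicontinuity theorem, and each of its closed points lies on a curve of the form $C\times\{x\}\subset I$. So we can take for $Z'$ the image of $I^+$ under the first projection.
\end{proof}

\section{Boundedness of isogenies}

Here we show that all curves on which a given $\tau$-bundle is constant are accounted for by one scheme $J$ of finite type.

\subsection{Lattices}
Let $\cO$ be a discrete valuation ring with uniformizer $\pi$. For lattices $\Lambda,\Lambda'$ in a vector space over $\Frac\cO$, let $\dist(\Lambda,\Lambda')$ be the smallest $n\ge0$ such that $\pi^n\Lambda\subset\Lambda'$ and $\pi^n\Lambda'\subset\Lambda$.

Assume that $\cO$ is complete and equipped with an automorphism. Let $V$ be an $r$-dimensional vector space over $\Frac\cO$ with a bijective semilinear map $\Phi$. Recall the slope decomposition (see \cite[\S14.4]{Ke}): there is a unique $\Phi$-stable decomposition $V=\bigoplus_{\lambda\in\QQ}V_\lambda$ such that, for every $n>0$ with $n\lambda\in\ZZ$, the space $V_\lambda$ contains a lattice $M$ with $\Phi^nM=\pi^{n\lambda}M$. Taking determinants we see that $r!\,\lambda\in\ZZ$ whenever $V_\lambda\ne0$.

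\begin{Lemma}\label{lattices}
Let $\Lambda\subset V$ be a lattice with $\dist(\Phi\Lambda,\Lambda)\le c$. Then there are lattices $\Lambda_\lambda\subset V_\lambda$ such that
$$\Phi^{r!}\Lambda_\lambda=\pi^{r!\lambda}\Lambda_\lambda\qquad\text{and}\qquad\dist\Bigl(\Lambda,\bigoplus\Lambda_\lambda\Bigr)\le2r^2\,r!\,c.$$
\end{Lemma}

\begin{proof}
Replace $\Phi$ by $\Phi^{r!}$ and $c$ by $r!\,c$. Then the slopes are integers of absolute value at most $c$. Let $\lambda$ be the smallest slope and set $\Psi=\pi^{-\lambda}\Phi$. We have $\dist(\Psi\Lambda,\Lambda)\le2c$. The map $\Psi$ preserves some lattice in $V$, and its powers tend to $0$ on $V_{>\lambda}=\bigoplus_{\mu>\lambda}V_\mu$.

For $v\in\Lambda$ the module $\sum_{i\ge0}\cO\,\Psi^iv$ lies in a lattice, so it is free of rank at most $r$. In its reduction modulo $\pi$, once some $\Psi^jv$ lies in the span of the earlier iterates, so do all later ones. By Nakayama's lemma the module is therefore generated by $v,\dots,\Psi^{r-1}v$. It follows that
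$$\Lambda'=\Lambda+\Psi\Lambda+\dots+\Psi^{r-1}\Lambda$$
is $\Psi$-stable. It satisfies $\dist(\Lambda,\Lambda')\le2rc$ and $\dist(\Phi\Lambda',\Lambda')\le c$.

Let $\Lambda_\lambda$ be the projection of $\Lambda'$ to $V_\lambda$. It is $\Psi$-stable and the determinant of $\Psi$ on $V_\lambda$ is a unit, so $\Psi\Lambda_\lambda=\Lambda_\lambda$. Hence for $u\in\Lambda_\lambda$ we can find $v_n\in\Lambda'$ such that $\Psi^nv_n$ projects to $u$. The elements $\Psi^nv_n\in\Lambda'$ converge to $u$, so $u\in\Lambda'$. Thus $\Lambda'=\Lambda_\lambda\oplus(\Lambda'\cap V_{>\lambda})$. We now repeat the argument for the second summand, with the same $c$. This ends after at most $r$ steps.
\end{proof}

\subsection{The uniform bound}

\begin{Proposition}\label{bounded}
Let $G$ be a $\tau$-bundle on a variety $X$. Then there exist a dense open subset $X^\circ\subset X$, a $k$-scheme $J$ of finite type and morphisms $p_1,p_2\colon J\to X^\circ$ with the following properties:
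\begin{enumerate}[label={\rm(\arabic*)}]
\item $p_1^*G\simeq p_2^*G$;
\item if $u\colon T\to X^\circ$ is a morphism from a smooth curve such that $u^*G$ is constant, then for every $t\in T(k)$ the set $u(T)\times\{u(t)\}$ lies in the closure of the image of $(p_1,p_2)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Step 1. A model of $G$.}
Let $r$ be the rank of $G$. Let $\bar N_0$ be a normal projective model of $\Frac A$ over $\FF_q$ and set $\bar N=\bar N_0\otimes k$. Then $\sigma$ acts on $\bar N$, and $\tau$ acts on $T\times\bar N$ for every $k$-scheme $T$. We write $\sigma D$ for the pullback of a divisor $D\subset\bar N$.

Take a dense affine open subset $X^\circ\subset X$. Extend $G^\vee$ to a coherent sheaf on $X^\circ\times\bar N$, present it by vector bundles and dualize. This gives an extension $\cG$ of $G$ which is the kernel of a map of vector bundles $\cE_1\to\cE_2$. Shrink $X^\circ$ so that the cokernel of this map is flat over $X^\circ$. Then $\cG$ is flat over $X^\circ$, and its pullback $\cG_T$ along any $T\to X^\circ$ is the kernel of the pulled back map. In particular, if $K$ is a field then $\cG_K$ is reflexive on the normal variety $\bar N_K$.

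Clearing denominators, we find an effective Cartier divisor $S\subset\bar N$ such that the structure isomorphism and its inverse extend to maps $\tau^*\cG\to\cG(S)$ and $\cG\to(\tau^*\cG)(S)$. For a prime divisor $D\subset\bar N$ let $c(D)$ be its multiplicity in $S$, and set
$$m_D=\begin{cases}\min\bigl(\sum_{i\le0}c(\sigma^iD),\ \sum_{i>0}c(\sigma^iD)\bigr)&\text{if the $\sigma$-orbit of $D$ is infinite,}\\[2pt]
2r^2\,r!\,\sum_{i=1}^ec(\sigma^iD)&\text{if this orbit has finite length $e$.}\end{cases}$$
Only finitely many $m_D$ are non-zero. Choose an effective Cartier divisor $\Delta\ge\sum2m_DD$.

\medskip
\emph{Step 2. The scheme $J$.}
For a scheme $Y$ with two morphisms to $X^\circ$, let $\cG_1$ and $\cG_2$ be the two pullbacks of $\cG$ to $Y\times\bar N$. Consider pairs
$$h\colon\cG_2\to\cG_1(\Delta),\qquad h'\colon\cG_1\to\cG_2(\Delta)$$
subject to two conditions. First, both compositions are the canonical maps $\cG_i\to\cG_i(2\Delta)$. Second, $h$ commutes with the structure maps, in the sense that the two resulting maps $\tau^*\cG_2\to\cG_1(S+\Delta+\sigma\Delta)$ agree.

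For a projective morphism, homomorphisms from a coherent sheaf to a coherent sheaf flat over the base are represented by a scheme that is affine and of finite type over the base \cite[Tag 08K6]{St}. In particular, equality of two such homomorphisms is a closed condition. So the above pairs are represented by a scheme $J$ of finite type over $X^\circ\times X^\circ$. Restricting the universal pair to $J_L$ gives (1).

\medskip
\emph{Step 3. Comparison with constant lattices.}
Let $u\colon T\to X^\circ$ be as in (2). Fix an isomorphism of $\tau$-bundles $\alpha\colon W\otimes_L\cO_{T_L}\to u^*G$. Let $K$ be the perfect closure of $k(T)$. For a prime divisor $D\subset\bar N$, let $\cO_D\subset L$ and $\cO_{K,D}\subset KL$ be the local rings at the generic points of $D$ and $D_K$. They have a common uniformizer. Through $\alpha$, the stalk of $\cG_K$ is an $\cO_{K,D}$-lattice $\Lambda_D\subset W\otimes_LKL$.

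Call a lattice \emph{constant} if it has the form $W_D\otimes\cO_{K,D}$ for an $\cO_D$-lattice $W_D\subset W$. Let $\delta(D)$ be the distance from $\Lambda_D$ to the set of constant lattices. We claim that
\begin{equation}\label{claim}
\delta(D)\le m_D.
\end{equation}
Since $K$ is perfect, $\tau$ maps $\cO_{K,D}$ isomorphically onto $\cO_{K,\sigma D}$. So $\Phi$ gives a bijection from lattices at $D$ to lattices at $\sigma D$. This bijection preserves distances and identifies the constant lattices on both sides. By the choice of $S$ we have
$$\dist(\Phi\Lambda_D,\Lambda_{\sigma D})\le c(\sigma D).$$

Suppose that the orbit of $D$ is infinite. The above shows that $|\delta(\sigma^iD)-\delta(\sigma^{i-1}D)|\le c(\sigma^iD)$. A basis of $W$ is a basis of $\cG_K$ on a dense open subset of $\bar N_K$, so $\delta(\sigma^iD)=0$ for large $|i|$. Summing from either end of the orbit gives \eqref{claim}.

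Suppose that the orbit has finite length $e$. Then $D$ comes from a geometrically integral divisor on $\bar N_0\otimes\FF_{q^e}$. Choose a uniformizer $\pi$ and a coefficient field for the completed local ring of that divisor. With $\kappa=k(D)$, this gives identifications
$$\hat\cO_D=\kappa[[\pi]],\qquad\hat\cO_{K,D}=K\kappa[[\pi]],$$
under which $\tau^e$ fixes $\pi$ and acts on the coefficients. Lattices do not change under completion, so we can work over these rings.

Apply Lemma \ref{lattices} to $\Phi^e$ and $\Lambda_D$. We obtain a lattice $\bigoplus\Lambda_\lambda$ at distance at most $m_D$ from $\Lambda_D$, and it remains to show that it is constant. By uniqueness, the slope decomposition of $W\otimes K\kappa((\pi))$ is the base change of the slope decomposition $\bigoplus W_\lambda$ of $W\otimes\kappa((\pi))$. Set $\Psi=\pi^{-r!\lambda}\Phi^{e\,r!}$ and choose a lattice $M\subset W_\lambda$ with $\Psi M=M$. For large $n$ the lattice $\Lambda_\lambda$ lies between the base changes of $\pi^nM$ and $\pi^{-n}M$. So it corresponds to a $\Psi$-stable subspace of $(\pi^{-n}M/\pi^nM)\otimes_\kappa K\kappa$. By Lemma \ref{descent}, applied with $q^{e\,r!}$ in place of $q$, this subspace is defined over $\kappa$. It is also stable under $\pi$, so $\Lambda_\lambda$ comes from a lattice in $W_\lambda$. This proves \eqref{claim}.

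\medskip
\emph{Step 4. Construction of a point of $J$.}
Fix $t\in T(k)$. Let $D\subset\bar N$ be a prime divisor with uniformizer $\pi$, and let $W_D$ realize the bound \eqref{claim}. View $\alpha$ as a rational map from $W_D\otimes\cO$ to $\cG_T$. Then $\pi^{m_D}\alpha$ and $\pi^{m_D}\alpha^{-1}$ are regular at the generic point of $T\times D$.

Let $\xi$ be the generic point of $\{t\}\times D$. The local ring of $T\times\bar N$ at $\xi$ is regular, and $\cG_T$ is free at $\xi$ because it is flat over $T$ with reflexive fibres. Every prime divisor through $\xi$ other than $T\times D$ dominates $\bar N$, so its generic point lies in $T_L$, where $\alpha$ is an isomorphism. Hence $\pi^{m_D}\alpha^{\pm1}$ are regular at $\xi$. It follows that the fibre $\alpha_t\colon W\to G_{u(t)}$ and its inverse have poles of order at most $m_D$ along $D$, with respect to $W_D$ and $\cG_{u(t)}$.

Set $h=\alpha\circ\alpha_t^{-1}$ and $h'=h^{-1}$, viewed as rational maps on $\bar N_K$. They commute with $\Phi$ and have poles of order at most $2m_D$ along each $D_K$. They have no other poles, since any other prime divisor of $\bar N_K$ dominates $\bar N$. By reflexivity, $(h,h')$ is a $K$-point of $J$. It lies over $(u(\eta),u(t))$, where $\eta$ is the generic point of $T$. This proves (2).
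\end{proof}

\begin{Theorem}\label{tau-closed}
For every $\tau$-bundle $G$ on a proper $k$-scheme $X$, the set $Z(G)$ is Zariski closed.
\end{Theorem}

\begin{proof}
We can assume that $X$ is integral. Apply Lemma \ref{criterion} to the scheme $J$ of Proposition \ref{bounded}. We get a closed subset $Z'$ with $Z'(k)\subset Z(G)$ that contains every curve which is finite for $G$ and meets $X^\circ$. Therefore $Z(G)=Z'(k)\cup Z(G|_{X\setminus X^\circ})$, and we conclude by Noetherian induction.
\end{proof}

\section{Weil structures and lisse sheaves}

This section translates Theorem \ref{tau-closed} into statements about monodromy.

\subsection{The $F$-divided bundle of a $\tau$-bundle}\label{dictionary}
Assume that $A$ is a subring of $k$. Our hypothesis on $A$ then says that $\FF_q$ is algebraically closed in $\Frac A$. For $n\ge0$ let $y_n\in N(k)$ be the point given by $b\mapsto b^{1/q^n}$ for $b\in A$. For a function $f$ on $N$ we have $(\sigma f)(y_n)=f(y_{n+1})^q$.

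\begin{Lemma}\label{generic}
Every dense open subset of $N$ contains $y_n$ for all large $n$.
\end{Lemma}

\begin{proof}
Let $f=\sum x_i\otimes b_i$ be a non-zero function, with the $b_i$ linearly independent over $\FF_q$. They are then linearly independent over $\bar\FF_q$. Let $k_1\subset k$ be a finitely generated field containing $A$ and the $x_i$. The space of linear relations among the $b_i$ over $k_1^{q^n}$ has non-increasing dimension. Once this dimension is constant, the reduced echelon basis of the space does not depend on $n$. So its entries lie in the finite field $\bigcap_nk_1^{q^n}$, and the space is zero. Hence $f(y_n)^{q^n}=\sum x_i^{q^n}b_i\ne0$ for large $n$.
\end{proof}

Let $G$ be a $\tau$-bundle on a $k$-scheme $T$ of finite type. Spread out $G$ and its structure isomorphism over a dense open subset of $N$. By the lemma, the fibres $G_{y_n}$ are well defined vector bundles on $T$ for large $n$. The structure isomorphism specializes to $F^{a*}G_{y_{n+1}}\simeq G_{y_n}$. So we obtain an $F$-divided bundle $\EE(G)$, whose formation commutes with pullback.

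\begin{Proposition}\label{trivial}
A $\tau$-bundle $G$ on a smooth curve $T$ is constant if and only if $\EE(G)$ is trivial.
\end{Proposition}

\begin{proof}
If $G$ is constant then $\EE(G)$ comes from $\Spec k$, so it is trivial.

Conversely, assume that $\EE(G)$ is trivial. Let $\bar T$ be the smooth completion of $T$, with reduced boundary divisor $B$. Extend $G$ to a vector bundle on $\bar T_L$, and let $c$ bound the poles of the structure isomorphism and its inverse along $B$. For large $n$ we have frames $s_n$ of $G_{y_n}|_T$ with $\Phi(s_{n+1})=s_n$. If $m_n\ge0$ is the pole order of $s_n$ along $B$ then $qm_{n+1}\le m_n+c$. Hence $m_n\le c$ for large $n$.

Set
$$W_0=H^0(\bar T_L,G(cB)),\qquad W_{j+1}=\{w\in W_0:\Phi(w)\in W_j\}.$$
This is a decreasing sequence of $L$-subspaces, so it stabilizes at some $W=W_{j_0}$. The map $\Phi$ is injective on $W$, and hence bijective. The spaces $W_j$ are obtained by linear algebra from the semilinear map $\Phi\colon W_0\to H^0(\bar T_L,G((q+1)cB))$. So by generic base change and Lemma \ref{generic}, the formation of $W_0,\dots,W_{j_0}$ commutes with specialization to $y_n$ for all large $n$.

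The frames $s_n,s_{n-1},\dots,s_{n-j_0}$ all have poles of order at most $c$. Thus the specialization of $W$ to $y_n$ contains the frame $s_n$, and $W\otimes_Lk(T)L$ surjects onto the generic fibre of $G$. The kernel is $\Phi$-stable, so it is defined over $L$ by Lemma \ref{descent}. It is then zero, because $W$ is a space of sections. Now $G$ is constant by Lemma \ref{extension}(2).
\end{proof}

\subsection{Weil structures}
Let $X=X_0\otimes_{\FF_q}k$ and let $\theta$ be the automorphism of $X$ induced by the $q$-th power map of $k$. Then $F^a=\varphi\theta=\theta\varphi$. A vector bundle $V$ with an isomorphism $w\colon\varphi^*V\to V$ defines an $F$-divided bundle $\EE(V,w)$. Its terms are $E_{an}=(\theta^{-n})^*V$ and its transition maps are $(\theta^{-n})^*w$.

\begin{Lemma}\label{weil}
Every $F$-divided bundle $\EE$ with a Weil structure is isomorphic to some $\EE(V,w)$. After replacing $q$ by a power, it is also isomorphic to $\EE(G)$ for some $A\subset k$ and some $\tau$-bundle $G$ on $X$.
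\end{Lemma}

\begin{proof}
Write $V_n=E_{an}$. Let $t_n\colon F^{a*}V_{n+1}\to V_n$ be the transition maps and let $w_n\colon\varphi^*V_n\to V_n$ be the Weil structure. Define $\beta_n\colon\theta^*V_{n+1}\to V_n$ by $t_n=\beta_n\circ\theta^*w_{n+1}$. The compatibility $w_n\circ\varphi^*t_n=t_n\circ F^{a*}w_{n+1}$ gives $w_n\circ\varphi^*\beta_n=t_n$. So $\beta_n$ is an isomorphism of pairs $\theta^*(V_{n+1},w_{n+1})\simeq(V_n,w_n)$ which identifies $t_n$ with $w_n$. Hence $\EE\simeq\EE(V_0,w_0)$.

The pair $(V_0,w_0)$ is defined over $X_0\otimes A$ for a finitely generated subalgebra $A\subset k$. Replacing $\FF_q$ by its algebraic closure in $\Frac A$ and enlarging $A$ accordingly, we are in the situation of \S\ref{dictionary}. The pullback of this pair along $X_L\to X_0\otimes A$ is a $\tau$-bundle $G$. By construction, $\EE(G)=\EE(V_0,w_0)$.
\end{proof}

\begin{Theorem}\label{weil-closed}
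If $X_0$ is proper and $\EE$ has a Weil structure then $Z(\EE)$ is Zariski closed.
\end{Theorem}

\begin{proof}
Write $\EE=\EE(G)$. By Lemma \ref{finite} and Proposition \ref{trivial} we have $Z(\EE)=Z(G)$. This set is closed by Theorem \ref{tau-closed}.
\end{proof}

Recall that on an $\FF_q$-scheme the functor $\cL\mapsto\cL\otimes_{\FF_q}\cO$ identifies \'etale $\FF_q$-local systems with vector bundles $V$ equipped with an isomorphism $F^{a*}V\simeq V$ (see \cite[Proposition 4.1.1]{Ka}). With this and Lemma \ref{weil}, Grothendieck's specialization argument from \cite{Gr} answers Esnault's question for bundles with a Weil structure.

\begin{Proposition}\label{GM}
Let $f_0\colon Y_0\to X_0$ be a morphism of normal projective geometrically integral $\FF_q$-schemes. Assume that its base change $f\colon Y\to X$ to $k$ induces an isomorphism of \'etale fundamental groups. Then every $F$-divided bundle on $Y$ with a Weil structure is the pullback of an $F$-divided bundle on $X$.
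\end{Proposition}

\begin{proof}
Let $\cW_X$ be the $\FF_q$-stack of pairs $(V,w)$ of rank $r$ on $X_0$. It is affine and of finite type over the stack of vector bundles. Fix a polarization defined over $\FF_q$. Theorem \ref{known}(c), applied to $\EE(V,w)$, shows that for every geometric point $(V,w)$ the bundle $V$ is slope semistable with a fixed Hilbert polynomial. So $\cW_X$ is of finite type by \cite[\S4]{La1}, and the same holds for $\cW_Y$.

The $\bar\FF_q$-points of $\cW_X$ are the continuous rank $r$ representations of $\pi_1^{\et}(X_0)$ over $\bar\FF_q$, and similarly for $Y$. Since $\pi_1^{\et}(Y_0)\simeq\pi_1^{\et}(X_0)$, the map $\cW_X\to\cW_Y$ is surjective on $\bar\FF_q$-points. By Chevalley's theorem it is surjective on $k$-points. We conclude by Lemma \ref{weil}.
\end{proof}

\subsection{Lisse sheaves}

\begin{proof}[Proof of Theorem \ref{main2}]
Here $k=\bar\FF_q$. Enlarging $q$ and the coefficient field, we can assume that $\rho$ takes values in $\GL_r(\FF_q[[t]])$. Let $\cL_n$ be the local system given by $\rho$ modulo $t^n$. The bundles $\cL_n\otimes_{\FF_q}\cO$ form a vector bundle on the $t$-adic completion of $X_0\otimes\FF_q[[t]]$. By Grothendieck's existence theorem it comes from a vector bundle $\cV$ on $X_0\otimes\FF_q[[t]]$, equipped with an isomorphism $(F^a\times1)^*\cV\simeq\cV$.

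These data are defined over a finitely generated subalgebra $A\subset\FF_q[[t]]$. As $k\otimes A\subset k[[t]]$ is a domain, we obtain a $\tau$-bundle $G$ on $X$, with $L\subset k((t))$. By Theorem \ref{tau-closed} it suffices to prove the following for every smooth projective curve $T$ over $X$: the representation $\rho$ is trivial on $\pi_1^{\et}(T)$ if and only if $G|_T$ is constant.

If $\rho$ is trivial on $\pi_1^{\et}(T)$ then $\cV$ is a trivial vector bundle on $T\otimes_kk[[t]]$. By flat base change from $L$ to $k((t))$, the map $H^0(T_L,G)\otimes\cO\to G|_T$ is an isomorphism. It commutes with $\Phi$, so $G|_T$ is constant.

Conversely, if $G|_T$ is constant then $P=H^0(T\otimes_kk[[t]],\cV)$ is free of rank $r$ over $k[[t]]$. So $P/t^nP$ is an $rn$-dimensional subspace of $H^0(T,\cL_n\otimes\cO_T)$ that is stable under Frobenius. Frobenius is injective on it because $T$ is reduced. By Lang's theorem its fixed vectors form an $\FF_q$-space of dimension $rn$. These vectors are global sections of $\cL_n|_T$, which has rank $rn$ over $\FF_q$. Hence $\cL_n|_T$ is constant for all $n$.
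\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}(2)]
By assumption and Theorem \ref{main2}, $Z(\rho)$ is a proper closed subset. It contains all rational curves, since $\PP^1$ is simply connected.

Let $B\to X$ be a non-constant morphism from an abelian variety. It is defined over a finite field, whose Frobenius element $\phi$ permutes the finitely many characters of the abelian group $\pi_1^{\et}(B)$ occurring in $\rho$. So for some $m>0$ all these characters are trivial on $(\phi^m-1)\pi_1^{\et}(B)$, which is an open subgroup. The image of this subgroup under $\rho$ is unipotent, so it has finite exponent. It is also abelian and topologically finitely generated, and hence finite. Thus $\rho$ has finite monodromy on $B$. Every closed point of $B$ lies on a curve that is not contracted in $X$, so the image of $B(k)$ is contained in $Z(\rho)$.
\end{proof}

\section{$F$-divided bundles on surfaces}

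In this section $k$ is again arbitrary and we do not assume any Weil structure. An $F$-divided bundle on a nodal curve that is trivial on the components is given by gluing matrices (cf.\ \cite{Lav}). We treat the entries of these matrices as parameters and extend the resulting family off the curve by the Lefschetz method of \cite{SGA2}.

\begin{Proposition}\label{algebraization}
Let $X$ be a smooth projective surface. Let $D\subset X$ be a connected simple normal crossing divisor that supports a divisor of positive self-intersection. Let $\EE$ be an $F$-divided bundle on $X$ which is trivial on every irreducible component of $D$. Then there are $q$ and $A\subset k$ as in \S\ref{dictionary}, an open neighbourhood $U$ of $D$, and a $\tau$-bundle $G$ on $U$ such that $\EE(G)\simeq\EE|_U$.
\end{Proposition}

\begin{proof}
\emph{Step 1. Formal sections.}
The largest eigenvalue of the intersection matrix of $D$ is positive. By the Perron--Frobenius theorem it has an eigenvector with positive entries. So there is an effective divisor $H$ with support $D$ that has positive degree on every component of $D$. By \cite[Chapter III, Theorem 4.2]{Ha} there is a birational morphism $\pi\colon X\to\bar X$ onto a normal projective surface which is an isomorphism near $D$ and takes $H$ to an ample divisor. Let $U$ be the locus where $\pi$ is an isomorphism. Its complement in $\bar X$ is finite.

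Write $H_m$ for the closed subscheme $mH$. Let $k'/k$ be a field extension and let $V$ be a vector bundle on $U_{k'}$. Its reflexive extension $\bar V$ to $\bar X_{k'}$ has depth $2$ at closed points. So $H^i(\bar V(-mH))=0$ for $i\le1$ and large $m$, by the Enriques--Severi--Zariski lemma \cite[Expos\'e XII, \S1]{SGA2}. Therefore
\begin{equation}\label{lef}
H^0(U_{k'},V)\simeq\varprojlim_mH^0(H_{m,k'},V).
\end{equation}

\medskip
\emph{Step 2. A formal $\tau$-bundle.}
Trivialize $\EE$ on each component of $D$. At a node $\nu$ the two trivializations of $E_0$ differ by a matrix $g_\nu\in\GL_r(k)$, and those of $E_n$ differ by its entrywise $p^n$-th root. Let $A_1\subset k$ be the ring generated by the entries of all $g_\nu^{\pm1}$. Let $\FF_q$ be the algebraic closure of $\FF_p$ in $\Frac A_1$, and set $A=A_1[\FF_q]$.

The matrices $1\otimes g_\nu\in\GL_r(L)$ are fixed by $\sigma$. So they glue the trivial $\tau$-bundles on the components to a $\tau$-bundle $G_D$ on $D$. By construction, $\EE(G_D)\simeq\EE|_D$.

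Let $i\colon D_L\to H_{m,L}$ be the inclusion. For large $n$ we can write $\tau^n=i\circ\psi$, where $\psi\colon H_{m,L}\to D_L$ commutes with $\tau$ and satisfies $\psi\circ i=\tau^n$. So $i^*$ and $\psi^*$ are quasi-inverse equivalences on $\tau$-bundles. Hence $G_D$ extends to a compatible system of $\tau$-bundles $G_m$ on $H_m$. By Theorem \ref{known}(b) we have $\EE(G_m)\simeq\EE|_{H_m}$. Let $\hat G$ be the resulting vector bundle on the formal completion of $X_L$ along $D_L$.

\medskip
\emph{Step 3. Global generation.}
By Theorem \ref{known}(c) there is a divisor $M$ on $X$ such that all $E_n(M)$ and $E_n^\vee(M)$ are globally generated. Choose $j$ such that $(\pi_*\cO(-M))(jH)$ is globally generated on $\bar X$. Then for all $n$, the global sections of $E_n(jH)$ and $E_n^\vee(jH)$ generate these bundles along $D$.

The spaces $V_m=H^0(H_{m,L},G_m(jH))$ are finite dimensional. So there is an $m_0$ such that $V_{m_0}$ and $\varprojlim V_m$ have the same image in $V_1$. By generic base change and Lemma \ref{generic}, the specialization of $V_{m_0}$ to $y_n$ equals $H^0(H_{m_0},E_{an}(jH))$ for large $n$. These sections generate along $D$, which is an open condition on $N$. Hence $V_{m_0}$ generates $G_1(jH)$, and $\hat G(jH)$ is generated by finitely many global sections. The same argument applies to $\hat G^\vee(jH)$.

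\medskip
\emph{Step 4. Algebraization.}
By Step 3 there are maps of formal vector bundles
$$\hat\cO(-jH)^{\oplus b}\longrightarrow\hat G\longrightarrow\hat\cO(jH)^{\oplus b'},$$
where the first is surjective and the second is a locally split injection. By \eqref{lef} their composition is the completion of a map of vector bundles on $U_L$. Let $G$ be the double dual of its image. It is a vector bundle, because $U_L$ is a regular surface, and its completion is $\hat G$. By \eqref{lef} again, the isomorphism $\tau^*\hat G\to\hat G$ and its inverse are algebraic. So $G$ is a $\tau$-bundle on $U$.

Finally, $\EE(G)|_D\simeq\EE|_D$. By Theorem \ref{known}(b) this isomorphism extends compatibly to all $H_m$. Applying \eqref{lef} over $k$ to each term, we see that it extends to $U$.
\end{proof}

\begin{Theorem}\label{surface}
Let $\EE$ be an $F$-divided bundle on a proper surface $X$. Then either only finitely many curves are finite for $\EE$, or $Z(\EE)=X(k)$. In particular, $Z(\EE)$ is Zariski closed.
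\end{Theorem}

\begin{proof}
Assume that infinitely many curves are finite for $\EE$. It suffices to find a scheme $J$ as in Lemma \ref{criterion} for which the closed set $Z'$ contains infinitely many curves. Let $X_1\to X$ be a birational morphism from a smooth projective surface. We write $\EE$ also for its pullbacks. There are infinitely many finite curves on $X_1$, and we distinguish two cases.

\medskip
\emph{Case 1. Some divisor of positive self-intersection on $X_1$ is supported on finite curves $C_1,\dots,C_s$.}

By Lemma \ref{finite} each $k(C_i)$ has a finite Galois extension $K_i$ that trivializes $\EE$. Lift the minimal polynomial of a primitive element of $K_i$ to a monic polynomial over $\cO_{X_1,C_i}$. Let $X'$ be a resolution of the normalization of $X_1$ in a splitting field of all these polynomials. The function field of any curve in $X'$ mapping onto $C_i$ contains $K_i$.

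After further blowing up, the preimage of $\bigcup C_i$ is a simple normal crossing divisor, and $\EE$ is trivial on each of its irreducible components. One of its connected components supports a divisor of positive self-intersection. So by Proposition \ref{algebraization} we have $\EE\simeq\EE(G)$ on a dense open subset $U\subset X'$.

Apply Proposition \ref{bounded} to $G$, obtaining $U^\circ\subset U$ and $p_1,p_2\colon J\to U^\circ$. Then $p_1^*\EE\simeq p_2^*\EE$. Let $C\subset X'$ be a finite curve that meets $U^\circ$. There is a smooth curve $T\to U^\circ$ dominating $C$ on which $\EE$ is trivial. By Proposition \ref{trivial}, $G$ is constant on $T$. So $C\times\{x\}$ lies in the closure of the image of $J$ for some $x$. All but finitely many finite curves in $X$ are images of such curves $C$. Hence $J$, with its two induced maps to $X$, has the required property.

\medskip
\emph{Case 2. The intersection form is negative semidefinite on the span of the finite curves in $X_1$.}

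Among any infinite set of finite curves there is a numerical relation $D\equiv D'$, where $D$ and $D'$ are non-zero effective divisors without common components. Then $D^2=D\cdot D'\ge0$. So $D^2=0$, and $D$ is orthogonal to every finite curve. In particular, the finite curves that are not components of $D$ are disjoint from it. Repeating this, we find infinitely many pairwise disjoint connected effective divisors of square zero that are supported on finite curves.

By \cite[Theorem 1.1]{BPS}, any infinite collection of pairwise disjoint connected divisors on a normal proper variety lies in the fibres of a morphism onto a smooth projective curve with connected fibres. By Zariski's lemma the supports of our divisors are full fibres.

Normalize the reduced geometric generic fibre and spread it out. We obtain a smooth projective morphism $g\colon X'\to B$ onto a smooth curve, with connected one-dimensional fibres, and a dominant morphism $\psi\colon X'\to X$. Moreover, $\EE$ has finite monodromy on some closed fibre $X'_b$. A connected finite \'etale covering of $X'_b$ trivializing $\EE$ extends over an \'etale neighbourhood of $b$, by proper base change. So after replacing $X'$ and $B$ we can assume that $\EE$ is trivial on $X'_b$. After a further base change we can also assume that $g$ has a section $s$.

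We now argue as in \cite[\S2]{La2}. By Theorem \ref{known}(b), $\EE$ is trivial on the formal neighbourhood of $X'_b$. By the theorem on formal functions, $g^*g_*E_n\to E_n$ is an isomorphism along $X'_b$. So each $E_n$ is a trivial vector bundle on the generic fibre of $g$. On that fibre there is then a unique isomorphism $E_n\simeq(sg)^*E_n$ that is the identity along $s$. By uniqueness, these isomorphisms are compatible with Frobenius. Theorem \ref{known}(a) gives $\EE\simeq(sg)^*\EE$ on $X'$.

We can therefore take $J=X'$, $p_1=\psi$ and $p_2=\psi sg$. The set $Z'$ contains the image of every fibre of $g$ that is not contracted by $\psi$, so it contains infinitely many curves.
\end{proof}

All $F$-divided bundles on $\PP^1$ are trivial \cite{Gi}, so every rational curve is finite for $\EE$. Thus Theorem \ref{surface} implies Corollary \ref{main3}(1).

\begin{Remark}
The dimension is used in the above proof to force infinitely many curves either to form a connected divisor of positive self-intersection or to lie in the fibres of a fibration. On a threefold, a Zariski dense set of curves can be pairwise disjoint without giving a fibration. In that situation we do not know how to produce a $\tau$-bundle.
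\end{Remark}

\end{document}
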